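\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\tO}{\widetilde O}
\newcommand{\ii}{\mathrm i}

\title{Uniform stochastic coalescence in squared logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Malkhi's distributed coalescence protocol, $n$ agents merge into one cluster in synchronous rounds. In each round a random half of the clusters send a request to a cluster chosen proportionally to its size, and each of the others grants one of its incoming requests, chosen uniformly. Building on an analytic approximation due to Schramm, Loh and Lubetzky showed that the protocol needs at least order $\log n\log\log n/\log\log\log n$ rounds. The true order of its running time was left open.

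We prove that the running time is $(2e^{-\gamma}+o(1))\log^2 n$ with high probability, where $\gamma$ is Euler's constant. We also find its limit law: the next term is $-\frac12\log n(\log\log n)^2$, and the fluctuations have order $\log n$ and are asymptotically Gumbel. The proof shows that the reciprocal of a Laplace exponent of the cluster sizes obeys an almost linear recursion, which nearly preserves the Dickman distribution. The last rounds, which produce the fluctuations, are analyzed by martingales.
\end{abstract}

\section{Introduction}

We study a protocol, proposed by Malkhi in 2006 (see \cite{LL}), that organizes $n$ agents into a single cluster without central control. All clusters are singletons at the start, and every round consists of three steps.
\begin{enumerate}
\item[(1)] The clusters are split into \emph{requesters} and \emph{acceptors} by independent fair coins.
\item[(2)] Every requester contacts a uniformly random agent, who forwards the request to its own cluster.
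\item[(3)] Every acceptor that has received requests merges with one of their senders, chosen uniformly.
\end{enumerate}
As in the analysis in \cite{LL}, a request that reaches a requester, possibly the sender itself, is lost. This is the \emph{uniform process} $\cU$. Its \emph{coalescence time} $\tau_c=\tau_c(\cU)$ is the number of rounds until one cluster is left.

While the clusters have comparable sizes, a constant fraction of them merge in each round. If instead a few clusters hold most of the mass, then they attract most of the requests and grant only one each. Schramm approximated the process by a recursion for real functions, and his numerical study of it indicated that such an imbalance does build up, slowly. Loh and Lubetzky \cite[Theorem 1.1]{LL} confirmed this by proving that
\begin{equation}\label{eq:LL}
\tau_c(\cU)\gtrsim \log n\cdot\frac{\log\log n}{\log\log\log n}
\end{equation}
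with high probability (w.h.p.), that is, with probability tending to $1$ as $n\to\infty$. They also showed that a size-biased variant, whose acceptors favor the smallest sender, finishes in order $\log n$ rounds. To our knowledge, \eqref{eq:LL} has not been improved, and no polylogarithmic upper bound for $\tau_c(\cU)$ has been proved.

\subsection{New results}

We determine the order of the coalescence time, its leading constant and its limit law. Logarithms are natural, and $\gamma$ is Euler's constant.

\begin{theorem}\label{thm:main}
The uniform process satisfies $\tau_c(\cU)=(2e^{-\gamma}+o(1))\log^2n$ w.h.p. More precisely, there are absolute constants $b_1,b_2$ such that, with
\[
t_n=2e^{-\gamma}\log^2 n-\tfrac12\log n\,(\log\log n)^2+b_1\log n\log\log n+b_2\log n,
\]
for every $x\in\mathbb R$ we have
\[
\lim_{n\to\infty}\P\bigl(\tau_c(\cU)\le t_n+4e^{-\gamma}x\log n\bigr)=\exp(-e^{-x}).
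\]
\end{theorem}

Thus the uniform rule is slower than the size-biased rule by a factor of order $\log n$. The proof expresses $b_1$ through explicit integrals and $b_2$ through a limit along a deterministic recursion. We do not have closed forms for these two constants.

We also solve Schramm's analytic problem. Let $g_0(s)=e^{-s}$ and, with $\alpha=\frac12[1+g_t(\frac12)]$, let
\begin{equation}\label{eq:schramm}
g_{t+1}(s)=\frac1{2\alpha}\Bigl[g_t(\alpha s)^2-g_t(\alpha s+\tfrac12)g_t(\alpha s)+g_t(\alpha s+\tfrac12)+g_t(\tfrac12)g_t(\alpha s)\Bigr].
\end{equation}
The question of the rate at which $g_t(\frac12)$ approaches $1$ is raised in \cite[Section 2]{LL}.

\begin{theorem}\label{thm:schramm}
As $t\to\infty$, we have $1-g_t(\frac12)\sim\sqrt{e^\gamma/(2t)}$.
\end{theorem}

\subsection{Related work}

The closest work is \cite{LL}, and we take several ideas from it. One is Schramm's plan of following the Laplace transform of the cluster sizes. Others are the first-moment and concentration estimates for a single round, and the convexity argument which shows that the coalescence rate cannot stay bounded below.

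Continuous-time coalescents are surveyed by Aldous \cite{Aldous}. The relevant one here is Kingman's \cite{Kingman}, in which all pairs merge at the same rate. Its mean-field equation classically becomes $\partial_t\varphi=-\varphi^2$ for the Laplace exponent $\varphi$ (see, e.g., Menon and Pego \cite{MP}). This is what suggests taking reciprocals. The sum of exponential variables behind our Gumbel limit is the one that gives the tree length of Kingman's coalescent (see, e.g., \cite{MoP}).

\subsection{Main techniques}

The informal picture is as follows. Once the number of clusters has dropped by a factor $e^u$, nearly all of the mass lies in a fraction of order $1/u$ of the clusters. These heavy clusters almost always receive requests. They merge with each other as in Kingman's coalescent while absorbing the remaining, light, clusters. A further drop by a constant factor takes order $u$ rounds, which leads to order $\log^2n$ rounds in all. The difficulty is that the heavy and light populations shrink at the same rate to first order, so their ratio is decided by a second-order effect.

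We capture this effect through the reciprocal $P_t$ of a rescaled Laplace exponent. On the time scale $u$, it approximately satisfies
\[
\partial_uP(z)=-zP'(z)+P(1+z)-P(z).
\]
The right-hand side is the generator of a Markov process that decays exponentially and makes unit jumps at rate $1$. Its stationary law is the Dickman distribution. Conservation of mass forces a pole $P(z)\sim1/z$ at the origin. This pole acts as a source, whose strength is the Dickman density at $0$, namely $e^{-\gamma}$. We justify this approximation and compute the next corrections to it.

The recursion describes the process until polylogarithmically many clusters remain. From there on we follow the total number of clusters and the number of heavy ones. A potential function shows that almost all heavy clusters keep receiving requests, and an approximate martingale then identifies the characteristic function of the remaining time.

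\subsection{Organization}

Section~\ref{sec:frame} rewrites Schramm's recursion and shows that the process follows it. Section~\ref{sec:asym} finds the asymptotics of the recursion, and Section~\ref{sec:end} treats the final rounds. The two theorems are deduced in Section~\ref{sec:final}.

\section{Schramm's recursion in reciprocal form}\label{sec:frame}

Let $\cF_t$ be generated by the first $t$ rounds. Let $\kappa_t$ be the number of clusters after these rounds, and let $w_1,\dots,w_{\kappa_t}$ be their sizes divided by $n$. Set
\[
k_t=\frac{\kappa_t}2,\qquad \Phi_t(\lambda)=\sum_i(1-e^{-\lambda w_i}),\qquad H_t(z)=\frac{\Phi_t(k_tz)}{k_t}.
\]

\subsection{Profiles and approximate orbits}

A \emph{profile} is a function $H(z)=2\E[1-e^{-zX/2}]$ on $z>0$, where $X>0$ and $\E X=1$. The function $H_t$ is the profile of $X=\kappa_tw_i$ with $i$ uniform. Given a profile, we write
\[
P=\frac1H,\qquad p=P(1),\qquad \beta=\frac1{4p},\qquad\alpha=1-\beta,\qquad B(z)=H(z)+H(1)-H(1+z).
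\]
A profile is concave, increases from $0$ to $2$, and satisfies $H(z)\le z$. Hence $P$ is convex and decreasing, $zP(z)$ is increasing, $p\ge1$, and $0\le B(z)\le\min\{H(z),H(1)\}$. The inequality $1-e^{-x}\ge x/(1+x)$ and Jensen's inequality for the size-biased law of $X$ give
\begin{equation}\label{eq:second}
0\le P(z)-1/z\le\tfrac12\E X^2 .
\end{equation}

Under the substitution $H(z)=2(1-g(z/2))$, the recursion \eqref{eq:schramm} becomes the map
\begin{equation}\label{eq:T}
\cT H(z)=\alpha^{-1}H(\alpha z)\bigl(1-\tfrac14B(\alpha z)\bigr).
\end{equation}
If $X$ has law $\mu$ and $a(x)=\frac12(1-e^{-x/2})$, then $\cT H$ is the profile of $\alpha X'$, where $X'$ has law $\alpha^{-1}[(1-a-\beta)\mu+(a\mu)*\mu]$. So $\cT$ maps profiles to profiles. It is continuous in the supremum norm, since $zH'(z)\le2$. Taking reciprocals in \eqref{eq:T} gives
\begin{equation}\label{eq:recip}
\frac1{\cT H(z)}=\alpha P(\alpha z)+\frac{1-r(\alpha z)}4,\qquad\text{where}\quad
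1-r(z)=\frac{B(z)}{H(z)}\cdot\frac{4-H(1)}{4-B(z)}\in[0,1].
\end{equation}

Consider any sequence of profiles $(H_t)_{0\le t\le T}$, with $T\le\infty$, that starts from $H_0(z)=2(1-e^{-z/2})$. The quantities attached to $H_t$ carry the subscript $t$. Put $u_t=\sum_{s<t}\log(1/\alpha_s)$, and define $Q_0(z)=P_0(z)-1/z$, $S_0=\frac12$ and
\begin{equation}\label{eq:QS}
Q_{t+1}(z)=\alpha_tQ_t(\alpha_tz)+\tfrac14\bigl(1-r_t(\alpha_tz)\bigr),\qquad S_{t+1}=\alpha_tS_t+\tfrac14 .
\end{equation}
By \eqref{eq:second} and induction, $0\le Q_t(z)\le S_t\le(t+2)/4$.

\begin{definition}
The sequence $(H_t)_{t\le T}$ is an \emph{approximate orbit} if the remainder $R_t(z)=P_t(z)-1/z-Q_t(z)$ satisfies
\[
|R_t(z)|\le(t+4)^{-2}(1+1/z)\qquad\text{for all $t\le T$ and $z>0$.}
\]
\end{definition}

Along an approximate orbit $p_t\le S_t+2\le(t+10)/4$, and so
\begin{equation}\label{eq:R}
|R_t(z)|\le1/z\quad(z\le1),\qquad R_t(z)=O\bigl(p_t^{-2}(1+1/z)\bigr)\quad(z>0).
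\end{equation}
The \emph{exact orbit} $H_t^*=\cT^tH_0$ has remainder $0$ by \eqref{eq:recip}. We mark its quantities with a star.

\begin{proposition}\label{prop:track}
Let $\ell=\log n$ and $T=\min\{t:\kappa_t\le\ell^{120}\}\wedge\lfloor\ell^3\rfloor$. W.h.p.\ the profiles $(H_t)_{t\le T}$ of the uniform process form an approximate orbit, and $u_T=\log(n/\kappa_T)+o(1)$. Moreover, $\|H_t-H_t^*\|_\infty\to0$ in probability for each fixed $t$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:track}: Estimating a single round}

Consider a round that starts with $\kappa\ge4$ clusters. Give each cluster an independent triple consisting of a coin, a target agent and a uniform priority in $[0,1]$, and let acceptors grant the request of highest priority. Cluster $i$ grants a request with probability
\[
a_i=\tfrac12\bigl(1-(1-w_i/2)^{\kappa-1}\bigr).
\]
Write $i\leftarrow j$ if it grants the request of $j$.

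\begin{claim}\label{clm:round}
For distinct $i,j,i',j'$ we have
\[
\P(i\leftarrow j)=\frac{a_i}{\kappa-1},\qquad \P(i\leftarrow j,\ i'\leftarrow j')\le\frac{8a_ia_{i'}}{\kappa^2}.
\]
\end{claim}

\begin{proof}
The triples are i.i.d., so the first formula holds by symmetry. Given that $i$ and $i'$ are acceptors, they both receive requests with probability
\[
1-(1-x)^{\kappa-2}-(1-y)^{\kappa-2}+(1-x-y)^{\kappa-2},\qquad x=w_i/2,\quad y=w_{i'}/2 .
\]
This is at most $4a_ia_{i'}$, because $1-x-y\le(1-x)(1-y)$. By symmetry, their partners are then uniform over $(\kappa-2)(\kappa-3)\ge\kappa^2/8$ ordered pairs.
\end{proof}

For $\phi\in[0,1]^\kappa$ let $M_\phi=\sum_{i\leftarrow j}\phi_i\phi_j$, summed over the merges of the round. Then
\begin{equation}\label{eq:drop}
\Phi_{t+1}(\lambda)=\Phi_t(\lambda)-M_\phi\qquad\text{for }\phi_i=1-e^{-\lambda w_i}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:track}]
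The first step follows \cite[Section 5]{LL}. Condition on $\cF_t$ with $t<T$, and write $\kappa=\kappa_t$, $k=k_t$ and $\alpha=\alpha_t$. Since $a_i=\frac12(1-e^{-kw_i})+O(1/\kappa)$, Claim~\ref{clm:round} and \eqref{eq:drop} give
\[
\E[\Phi_{t+1}(\alpha kz)\mid\cF_t]=\alpha k\,\cT H_t(z)+O(1),\qquad 0<z\le\infty .
\]
Changing the triple of one cluster affects the decisions of at most three acceptors, namely that cluster and its old and new targets. It therefore changes $M_\phi$ by at most $3$. By the bounded differences inequality \cite{McD}, a deviation of more than $\kappa^{2/3}$ from the above mean has probability at most $2\exp(-\frac29\kappa^{1/3})$.

Apply this at the $\kappa$ points $z\in(0,\infty]$ where $\cT H_t(z)$ is a multiple of $2/\kappa$. The point $z=\infty$ gives $k_{t+1}=\alpha k(1+O(\kappa^{-1/3}))$. Now $\Phi_{t+1}(\lambda)$ increases and $\Phi_{t+1}(\lambda)/\lambda$ decreases. So we may interpolate between the points, and replace $\alpha k$ by $k_{t+1}$. A union bound shows that w.h.p., for all $t<T$,
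\begin{equation}\label{eq:onestep}
|\kappa_{t+1}/\kappa_t-\alpha_t|+\|H_{t+1}-\cT H_t\|_\infty=O(\kappa_t^{-1/3})=O(\ell^{-40}).
\end{equation}
This proves the assertion about $u_T$. It also proves the one about fixed $t$, since $\cT$ is continuous and $\kappa_t\ge2^{-t}n$.

To pass to reciprocals, we need a separate bound for small $z$. Let $\chi_t=\sum_iw_i^2$. The first formula of Claim~\ref{clm:round} gives $\E[\chi_{t+1}\mid\cF_t]\le\chi_t+1/(\kappa_t-1)$. Hence $\kappa_t\chi_t+2(\ell^3-t)$, stopped at $T$, is a nonnegative supermartingale, and w.h.p.\ $\kappa_t\chi_t\le\ell^4$ for all $t\le T$. By \eqref{eq:second} and \eqref{eq:recip}, both $P_{t+1}(z)$ and $1/\cT H_t(z)$ then lie in $[1/z,1/z+\ell^4]$ for $t<T$. Their difference is thus at most $\ell^{-10}/z$ if $z\le\ell^{-14}$, and by \eqref{eq:onestep} it is $O(\ell^{28-40})$ otherwise. Consequently
\[
|R_{t+1}(z)-\alpha_tR_t(\alpha_tz)|=|P_{t+1}(z)-1/\cT H_t(z)|\le\ell^{-10}(1+1/z).
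\]
By induction $|R_t(z)|\le t\ell^{-10}(1+1/z)$, which suffices because $t\le\ell^3$.
\end{proof}

\section{Asymptotics of the recursion}\label{sec:asym}

This section is deterministic. Its aim is to find $p_t$ as a function of $u_t$, up to an additive $o(1)$. From now on $c=e^{-\gamma}$.

\begin{proposition}\label{prop:asym}
There are absolute constants $t_0\ge1$, $\varepsilon>0$ and $c_1$ with the following property. Let $(H_t)_{t\le T}$ be an approximate orbit such that
\begin{equation}\label{eq:close}
T\ge t_0\qquad\text{and}\qquad|p_t-p_t^*|\le\varepsilon\quad\text{for all }t\le t_0,
\end{equation}
and put $I_t=p_t-cu_t+\frac18\log^2u_t-c_1\log u_t$. Then for $t_0\le s\le t\le T$,
\[
p_t\asymp u_t,\qquad I_t-I_s=O(u_s^{-1/4}),\qquad P_t(z)\le p_t+50/z\quad(0<z\le1),
\]
with absolute implied constants.
\end{proposition}

We begin by linearizing \eqref{eq:QS}. Fix an approximate orbit, and drop the subscript $t$ when it is clear. We write $f=O^*(g)$ if $|f(z)|\le C(1+z)^Cg(z)$ for all $z>0$, with $C$ absolute. Set
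\[
Y_t(z)=S_t-Q_t(z),\qquad\delta(z)=p-P(1+z),\qquad\Delta(z)=P(z)-P(1+z).
\]
Call a time $t$ \emph{regular} if $Y_t(1)\le48$. At a regular time,
\begin{equation}\label{eq:reg}
p\ge S-48,\qquad P(z)\le p+48+2/z\quad(z\le1),\qquad 0\le\delta(z)\le73z\quad(z>0).
\end{equation}
The first two bounds follow from \eqref{eq:R} and $Q\le S$. The third follows from convexity, which gives $\delta(z)/z\le\frac54(P(\frac15)-p)$.

The linear part of the recursion is the Markov operator
\[
\cK_tf(z)=\alpha_tf(\alpha_tz)+\beta_tf(1+\alpha_tz).
\]
The limiting shape of $Q_t$ will be the function
\[
q(z)=-\int_0^\infty(1-e^{-zx})h(x)\,dx,\qquad\text{where}\quad h(x)=\exp\Bigl(\int_x^\infty\frac{e^{-s}}s\,ds\Bigr)-1 .
\]
Here $h$ decays exponentially, and $xh(x)\to c$ as $x\downarrow0$ by the standard expansion of the exponential integral. So each derivative of $q$ is bounded on $[0,\infty)$. Since $(xh)'=(1-e^{-x})h-e^{-x}$, integrating by parts in $-zq'(z)=\int_0^\infty ze^{-zx}xh(x)\,dx$ yields
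\begin{equation}\label{eq:poisson}
-zq'(z)+q(1+z)-q(z)+\frac1{1+z}=c .
\end{equation}
Put $W_t=Q_t-q$ and $\cE=pr-\delta$.

\begin{claim}\label{clm:lin}
There is a fixed function $q_1=O^*(1)$ such that, at every regular time $t<T$,
\begin{gather}
W_{t+1}(z)=\cK_tW_t(z)+c\beta+\beta^2q_1(z)-\beta\cE(\alpha z)+O^*(\beta^3),\label{eq:lin}\\
\cE=\bigl(1+O^*(1/p)\bigr)\Bigl(\frac{\delta\Delta}p+\frac\Delta{4P}\Bigr)=O^*\Bigl(\frac1{1+pz}\Bigr).\label{eq:E}
\end{gather}
\end{claim}

\begin{proof}
Since $\frac14(1-r(z))=\beta(P(1+z)-\cE(z))$, the recursion \eqref{eq:QS} reads
\[
Q_{t+1}(z)=\cK_tQ_t(z)+\frac\beta{1+\alpha z}-\beta\cE(\alpha z)+\beta R_t(1+\alpha z).
\]
The last term is $O(\beta^3)$ by \eqref{eq:R}. By Taylor's theorem in $\beta$ and \eqref{eq:poisson},
\[
\cK_tq(z)+\frac\beta{1+\alpha z}=q(z)+c\beta+\beta^2q_1(z)+O^*(\beta^3),
\]
where $q_1$ denotes the second Taylor coefficient. This proves \eqref{eq:lin}.

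Write $P_+(z)=P(1+z)$. By \eqref{eq:recip} we have $1-r=(1-r^{(1)})(1-r^{(2)})$, where
\[
r^{(1)}=\frac{H(1+z)-H(1)}{H(z)}=\frac\delta p\Bigl(1+\frac\Delta{P_+}\Bigr),\qquad
r^{(2)}=\frac{H(1+z)-H(z)}{4-B(z)}=\frac{\Delta}{PP_+(4-B)} .
\]
Therefore
\[
\cE=\frac p{P_+}\Bigl(\frac{\delta\Delta}p+\frac{1-r^{(1)}}{1-B/4}\cdot\frac\Delta{4P}\Bigr).
\]
By \eqref{eq:reg}, $\delta=O(z)$ and $\Delta=O^*(1/z)$. By concavity of $H$,
\begin{equation}\label{eq:Hbound}
\frac1{P(z)}\le\min\Bigl\{z,\frac{1+z}p\Bigr\}=O^*\Bigl(\frac z{1+pz}\Bigr).
\end{equation}
So each of $p/P_+-1=\delta/P_+$, $r^{(1)}$ and $B$ is $O^*(1/p)$, and \eqref{eq:E} follows.
\end{proof}

The Dickman function $\rho$ vanishes on $(-\infty,0)$, equals $1$ on $[0,1]$, and is continued continuously by $z\rho'(z)=-\rho(z-1)$. It satisfies $0<\rho(z)\le1/\Gamma(z+1)$ for $z\ge0$ and $\int_0^\infty\rho=e^\gamma$ \cite[Chapter III.5]{Ten}. Let $D$ have density $c\rho$. Its law is nearly invariant under $\cK_t$.

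\begin{claim}\label{clm:dickman}
Let $f$ be measurable and bounded on $(0,1]$, and suppose that $|f(z)-f(1)|\le K(1+z)^m$ for $z\ge\frac34$. Then $|\E\cK_tf(D)-\E f(D)|\le C_mK\beta_t^2$.
\end{claim}

\begin{proof}
We may assume $f(1)=0$. The difference equals $c\int_0^\infty f(z)\sigma(z)\,dz$, where
\[
\sigma(z)=\rho\Bigl(\frac z\alpha\Bigr)+\frac\beta\alpha\rho\Bigl(\frac{z-1}\alpha\Bigr)-\rho(z)
=\frac\beta\alpha\rho\Bigl(\frac{z-1}\alpha\Bigr)-\int_z^{z/\alpha}\rho(s-1)\frac{ds}s .
\]
This vanishes for $z<\alpha$, and is $O(\beta)$ on the interval $[\alpha,1]$ of length $\beta$. For $z>1$, all arguments of $\rho$ in the last expression lie in $[z-1,z/\alpha-1]$. Since $\log(1/\alpha)=\beta/\alpha+O(\beta^2)$ and $\rho(s),\rho'(s)=O(e^{-2s})$ for $s>0$, we get $\sigma(z)=O(\beta^2e^{-z})$ there.
\end{proof}

Let $v_t=\E W_t(D)$. At a regular time, \eqref{eq:reg} gives $W_t(z)-W_t(1)=O(z)$ for $z\ge\frac34$. The two claims then show that
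\begin{equation}\label{eq:crude}
v_{t+1}-v_t=\beta_t\Bigl(c+O\Bigl(\frac{\log(2p_t)}{p_t}\Bigr)\Bigr)\qquad\text{at every regular time }t<T.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:asym} from two lemmas}

The first lemma says that the orbit becomes regular and stays so. The second says that the shape of $Q_t$ converges to $q$.

\begin{lemma}\label{lem:stable}
There are absolute constants $t_0\ge1$ and $\varepsilon>0$ such that, under \eqref{eq:close}, every time $t\in[t_0,T]$ is regular and satisfies $Q_t(z)=p_t+O^*(1)$ and $p_t\asymp u_t$.
\end{lemma}

\begin{lemma}\label{lem:shape}
Under \eqref{eq:close}, $W_t(z)-W_t(1)=O^*(p_t^{-1/3}/z)$ for $t\in[t_0,T]$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:asym}]
By Lemma~\ref{lem:stable} and \eqref{eq:reg}, only the estimate for $I_t-I_s$ remains. Let $t_0\le t<T$, and put $d_t(z)=Q_t(z)-Q_t(1+z)-\frac1{1+z}=O^*(1)$. By \eqref{eq:R} and Lemma~\ref{lem:stable},
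\[
z\Delta(z)=1+zd_t(z)+O^*(p^{-2}),\qquad zP(z)=1+pz+O^*(z+p^{-2}).
\]
With \eqref{eq:Hbound}, the second formula gives $(1+pz)/(zP(z))=1+O^*(1/p)$. Hence $\Delta/P=(1+zd_t+O^*(1/p))/(1+pz)$, and \eqref{eq:E} becomes
\begin{equation}\label{eq:E2}
\cE(z)=\frac1{4(1+pz)}+\frac{f_t(z)}p+O^*\Bigl(\frac1{p(1+pz)}\Bigr),\qquad f_t=\delta\Delta+\frac{d_t}4=O^*(1).
\end{equation}
Let $d(z)=q(z)-q(1+z)-\frac1{1+z}$ and
\[
f(z)=\Bigl(\frac z{1+z}+q(1)-q(1+z)\Bigr)\Bigl(\frac1z+d(z)\Bigr)+\frac{d(z)}4 .
\]
Both $f$ and $f'$ are $O^*(1)$. By the two lemmas, $f_t(z)-f(z)$ and $W_t(z)-W_t(1)$ are $O^*(\min\{1,p^{-1/3}/z\})$. Since $D$ has a bounded, rapidly decaying density, it follows that $\E f_t(\alpha D)=\E f(D)+O(p^{-1/4})$ and that
\begin{equation}\label{eq:vp}
v_t=p_t-1-q(1)+O(p_t^{-1/4}),
\end{equation}
the latter also for $t=T$. The density of $D$ equals $c$ on $[0,1]$, so
\[
\E\frac1{1+p\alpha D}=\frac{c\log p+\E[D^{-1};D>1]}p+O\Bigl(\frac{\log(2p)}{p^2}\Bigr).
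\]
Also, $\E\cK_tW_t(D)=v_t+O(\beta^2p^{-1/3})$ by Claim~\ref{clm:dickman} and Lemma~\ref{lem:shape}. Evaluating \eqref{eq:lin} at $D$ and using \eqref{eq:E2}, we obtain
\begin{equation}\label{eq:fine}
v_{t+1}-v_t=\beta\Bigl(c-\frac{c\log p}{4p}+\frac bp+O(p^{-5/4})\Bigr),
\end{equation}
where $b=\frac14\E q_1(D)-\frac14\E[D^{-1};D>1]-\E f(D)$.

It remains to sum this relation. By the definition of $u_t$,
\begin{equation}\label{eq:du}
\beta_t=(u_{t+1}-u_t)\Bigl(1-\frac1{8p_t}+O(p_t^{-2})\Bigr).
\end{equation}
Since $p_t\asymp u_t$, a first summation of \eqref{eq:fine}, with \eqref{eq:vp}, gives $p_t=cu_t+O(\log^2(2+u_t))$. Substituting this back into \eqref{eq:fine} yields
\[
v_{t+1}-v_t=(u_{t+1}-u_t)\Bigl(c-\frac{\log u_t}{4u_t}+\frac{c_1}{u_t}+O(u_t^{-5/4})\Bigr),\qquad c_1=\frac bc+\frac\gamma4-\frac18 .
\]
Up to $O((u_{t+1}-u_t)u_t^{-5/4})$, this is the increment of $cu_t-\frac18\log^2u_t+c_1\log u_t$. The errors from time $s$ onward sum to $O(u_s^{-1/4})$, and \eqref{eq:vp} finishes the proof.
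\end{proof}

\subsection{Proof of Lemma~\ref{lem:stable}: Reaching and keeping regularity}

We first need a qualitative form of the convexity argument in \cite[Section 5.3]{LL}.

\begin{claim}\label{clm:unbounded}
The sequence $S_t^*$ is unbounded.
\end{claim}

\begin{proof}
Suppose that $S_t^*\le K$ for all $t$, and let $H=H_t^*$ be the profile of $X$. Then $P(z)\le1/z+K$. So $\beta\ge1/(4K+4)$ and, letting $z\to0$, also $\E X^2\le4K$. It follows that $\E[X;\frac14\le X\le16K]\ge\frac12$, and hence $-H''\ge\frac1{16}e^{-24K}$ on $(0,3]$. By \eqref{eq:T},
\[
\cT H(2)=(1-\omega)H(2\alpha)+\omega H(2\alpha+1),\qquad\omega=\frac{H(2\alpha)}{4\alpha}\in[\beta,2\beta].
\]
Since $2\alpha+\omega\le2$ and $\omega\le\frac12$, uniform concavity shows that $H_t^*(2)-H_{t+1}^*(2)$ is bounded below by a positive constant depending only on $K$. This contradicts $H_t^*\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
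Since $\Delta\le P$, \eqref{eq:E} gives $\cE\le\frac14+O(1/p)$ on $(0,1]$ at regular times. By \eqref{eq:reg} and \eqref{eq:crude}, there is therefore an absolute constant $p_\circ$ such that every regular time $t<T$ with $p_t\ge p_\circ$ satisfies
\begin{equation}\label{eq:large}
p_tr_t(z)\le73z+1\le60z+14\quad(z\le1),\qquad \tfrac12c\beta_t\le v_{t+1}-v_t\le2c\beta_t .
\end{equation}
Note that $S_{t+1}-S_t=\frac14(1-S_t/p_t)\le\frac14$. By Claim~\ref{clm:unbounded}, we can choose $t_0\ge1$ with $S_{t_0+1}^*>S_{t_0}^*>4p_\circ+200$. The exact orbit then satisfies
\begin{equation}\label{eq:entry}
p_{t_0}>S_{t_0}>4p_\circ+200 .
\end{equation}
As $S_{t_0}$ is a continuous function of $p_0,\dots,p_{t_0-1}$, we can choose $\varepsilon$ so that \eqref{eq:close} implies \eqref{eq:entry}.

We show by induction that, for $t_0\le t\le T$,
\begin{equation}\label{eq:inv}
Y_t(z)\le\frac2z+14+32z\quad(0<z\le1)\qquad\text{and}\qquad\E Q_t(D)\ge p_\circ+48 .
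\end{equation}
At time $t_0$ we have $P(z)\ge p>S$ for $z\le1$, so $Y(z)=S-P(z)+1/z+R(z)\le2/z$. Since $Q\ge0$ and $\P(\frac12\le D\le1)>\frac14$, we also get $\E Q(D)\ge\frac14(S-4)\ge p_\circ+48$.

Suppose that \eqref{eq:inv} holds at a time $t<T$. Then $t$ is regular, and $p_t\ge S_t-48\ge\E Q_t(D)-48\ge p_\circ$. So \eqref{eq:large} applies. In particular $\E Q_t(D)=v_t+\E q(D)$ increases in the next step. By \eqref{eq:QS},
\begin{equation}\label{eq:Yrec}
Y_{t+1}(z)=\alpha Y_t(\alpha z)+\beta\,p_tr_t(\alpha z).
\end{equation}
For $z\le1$ this is at most $2/z+14+(32\alpha^2+60\alpha\beta)z$, and $32\alpha^2+60\alpha\beta\le32(\alpha+\beta)^2=32$. This completes the induction.

By \eqref{eq:large} and \eqref{eq:Yrec}, we now have $0\le Y_t\le\max\{S_{t_0},74\}$ on $(0,1]$ for all $t\ge t_0$. Thus $Q_t(z)=p_t+O(1)$ for $z\le1$, while \eqref{eq:reg} gives $Q_t(z)=p_t+O(z)$ for $z\ge1$. Hence $v_t=p_t+O(1)$. Finally, \eqref{eq:large} gives $v_t-v_{t_0}\asymp u_t-u_{t_0}$. Since $v_{t_0}=O(1)$, $u_{t_0}\asymp1$ and $p_t\ge1$, we conclude that $p_t\asymp u_t$.
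\end{proof}

\subsection{Proof of Lemma~\ref{lem:shape}: Convergence of the shape}

By Lemma~\ref{lem:stable} we may assume that $p=p_t$ is large. Let $s$ be the last time with $u_t-u_s\ge\log p$. Since $u_t\asymp p$, we have $s\ge t_0$ and $p_j\asymp p$ for $s\le j\le t$. Moreover $\sum_{j=s}^{t-1}\beta_j\le\log p+1$. For $s\le j<t$, Claim~\ref{clm:lin} gives
\begin{equation}\label{eq:Wj}
W_{j+1}(z)=\cK_jW_j(z)+c\beta_j+\beta_j\,O^*\bigl(1/(pz)\bigr).
\end{equation}

Let $\iota_j$ be independent Bernoulli$(\beta_j)$ variables. Define a Markov chain, backward in time, by $Z_t=z$ and $Z_j=\alpha_jZ_{j+1}+\iota_j$. Explicitly,
\[
Z_j=ze^{-(u_t-u_j)}+\sum_{i=j}^{t-1}\iota_i\,\alpha_j\cdots\alpha_{i-1}.
\]
The sum has mean at most $1$ and independent terms in $[0,1]$, so $\E e^{Z_j-z}\le e^{e-1}$. Thus $\E(1+Z_j)^m=O^*(1)$ for each fixed $m$. Also $\E[1/Z_j\mid Z_{j+1}]\le1/Z_{j+1}+\beta_j$, so $\E[1/Z_j]\le1/z+\log p+1$. Together, these bounds give
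\begin{equation}\label{eq:moments}
\E\bigl[(1+Z_j)^m/Z_j\bigr]=O^*\bigl((\log p)/z\bigr).
\end{equation}
Iterating \eqref{eq:Wj} now yields
\begin{equation}\label{eq:rep}
W_t(z)=\E W_s(Z_s)+c\sum_{j=s}^{t-1}\beta_j+O^*\Bigl(\frac{\log^2p}{pz}\Bigr).
\end{equation}

Let $Z'$ be the chain started from $1$ with the same variables $\iota_j$, so that $|Z_s-Z_s'|\le(1+z)/p$. Convexity and \eqref{eq:reg} give $|P_s'(x)|=O(1+x^{-2})$. With \eqref{eq:R}, this shows that for $0<x\le y$,
\[
|W_s(x)-W_s(y)|\le C(y-x+1/p)(1+1/x)^2 .
\]
By Lemma~\ref{lem:stable}, the same difference is at most $C(1+y)^C$. Taking the geometric mean of the two bounds and applying \eqref{eq:moments} to both chains, we get
\[
\E|W_s(Z_s)-W_s(Z_s')|=O^*\bigl(p^{-1/2}(\log p)/z\bigr).
\]
The lemma follows by subtracting \eqref{eq:rep} at $1$ from \eqref{eq:rep} at $z$.\qed

\section{Gumbel law for the final rounds}\label{sec:end}

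We now restart the process from a configuration of the kind produced by the previous two sections. The \emph{Gumbel law} has distribution function $\exp(-e^{-x})$.

\begin{proposition}\label{prop:end}
Consider a sequence of initial configurations for which $p=P_0(1)\to\infty$,
\[
p^2\le\kappa_0\le p^{121}\qquad\text{and}\qquad P_0(z)\le p+50/z\quad(0<z\le1).
\]
Then $\tau_c/(4p)-\log(\kappa_0/(2p))$ converges in distribution to the Gumbel law.
\end{proposition}

In this section $p$ always denotes the initial value, $L=\log p$, and $\tO(\cdot)$ hides a bounded power of $L$. An initial cluster is \emph{heavy} if $k_0w_i>1$. A later cluster is heavy if it contains a heavy initial cluster, and all other clusters are \emph{light}. Let $N_t$ be the number of heavy clusters.

Both $x\mathbf 1_{x\le1}$ and $|\mathbf 1_{x>1}-(1-e^{-x})|$ are $O(e^{-x/2}-e^{-x})$ on $x>0$. Sum these bounds over the values $x=k_0w_i$, and note that $H_0(1)-H_0(\frac12)\le100/p^2$. This gives
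\begin{equation}\label{eq:init}
\sum_{i\text{ light}}w_i=O(p^{-2}),\qquad k_0/N_0=p+O(1).
\end{equation}
The total light mass cannot increase, so the first bound holds at all times.

When considering round $t+1$ we write $\kappa=\kappa_t$, $N=N_t$ and $\E_t=\E[\,\cdot\mid\cF_t]$. Let $M=\kappa_t-\kappa_{t+1}$ be the number of merges, and let $M'=N_t-N_{t+1}$ be the number of merges of two heavy clusters. Then $M\le\kappa/2$ and $M'\le N/2$. Put $A=\sum_ia_i$ and $A'=\sum_{i\text{ heavy}}a_i\le N/2$. Claim~\ref{clm:round} gives
\begin{equation}\label{eq:mom}
\begin{gathered}
\E_tM=A,\qquad\E_tM'=\frac{N-1}{\kappa-1}A',\qquad\E_t[M(M-1)]\le8A^2,\\
\E_t[M'(M-1)]\le\frac{4AN^2}\kappa,\qquad\E_t[M'(M'-1)]\le\frac{2N^4}{\kappa^2}.
\end{gathered}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:end} from a key lemma}

The following lemma says that, until almost the end, the clusters that receive requests are essentially the heavy ones.

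\begin{lemma}\label{lem:good}
There is a stopping time $\zeta\le\tau_c$ such that $\E\zeta=O(pL^2)$ and $\P(\kappa_\zeta>p/L)=O(1/L)$, and such that at all times $t<\zeta$,
\begin{equation}\label{eq:good}
\kappa>\frac pL,\qquad\frac1{pL}\le\frac N\kappa\le\frac{2L}p,\qquad A,A'=\frac N2\bigl(1+\tO(1/p)\bigr).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:end}]
Let $\eta_1,\eta_2,\dots$ be i.i.d.\ standard exponential variables, and put
\[
\Gamma_j=\sum_{i\le j}\eta_i,\qquad U_j=\frac1{\Gamma_j}\sum_{i\le j}\frac{\eta_i}i\in(0,1],\qquad\varphi_j(x)=\E e^{\ii\theta xU_j}.
\]
Here $\theta\in\mathbb R$ is fixed, and implied constants may depend on it. The sum $\sum_{i\le j}\eta_i/i$ has the law of $\max_{i\le j}\eta_i$ \cite{Renyi}, so $jU_j-\log j$ converges to the Gumbel law. Since $U_j$ is independent of $\Gamma_j$, we have $\E U_j^m=O((\log(2j)/j)^m)$ for $m=1,2$. Hence
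\[
\varphi_j'=\tO(1/j),\qquad\varphi_j''=\tO(1/j^2)\qquad\text{for }j\le N_0 .
\]

For $j\ge2$, the ratio $\Gamma_{j-1}/\Gamma_j$ has density $(j-1)y^{j-2}$ on $[0,1]$ and is independent of $U_{j-1}$. Therefore
\[
\varphi_j(x)=(j-1)x^{1-j}\int_0^xy^{j-2}e^{\ii\theta(x-y)/j}\varphi_{j-1}(y)\,dy .
\]
Differentiating, we find
\begin{equation}\label{eq:harm}
\nabla_j(x):=\varphi_{j-1}(x)-\varphi_j(x)=\frac x{j-1}\psi_j(x),\qquad\text{where}\quad\psi_j=\varphi_j'-\frac{\ii\theta}j\varphi_j .
\end{equation}
Note also that $\psi_1=0$. For $2\le j\le N_0$ and $0<x\le Lj$, \eqref{eq:harm} gives $\nabla_j=\tO(1/j)$ and $\nabla_j'=\tO(1/j^2)$. These imply $\psi_{j-1}-\psi_j=\tO(1/j^2)$, and so for $j\ge3$,
\[
\nabla_{j-1}-\nabla_j=\frac{x(\psi_{j-1}-\psi_j)}{j-2}+\frac{x\psi_j}{(j-1)(j-2)}=\tO(1/j^2).
\]

Let $x_t=\kappa_t/(2p)$. For $t<\zeta$ we have $x=x_t\le LN/2$ and $N_{t+1}\ge N/2$, so these estimates give
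\begin{align*}
\varphi_{N_{t+1}}(x_{t+1})&=\varphi_N(x_{t+1})+\sum_{N-M'<j\le N}\nabla_j(x_{t+1})\\
&=\varphi_N(x)-\frac M{2p}\varphi_N'(x)+M'\nabla_N(x)+\tO\Bigl(\frac{M^2/p^2+MM'/p+M'(M'-1)}{N^2}\Bigr).
\end{align*}
The term $M'\nabla_N$ is absent if $N=1$. By \eqref{eq:mom} and \eqref{eq:good}, the error term has conditional mean $\tO(p^{-2})$. Using \eqref{eq:harm} for the main terms, we obtain
\[
\E_t\varphi_{N_{t+1}}(x_{t+1})=\varphi_N(x)+\frac N{4p}\bigl(\psi_N(x)-\varphi_N'(x)\bigr)+\tO(p^{-2})
=e^{-\ii\theta/(4p)}\varphi_N(x)+\tO(p^{-2}).
\]
Thus the bounded process $e^{\ii\theta t/(4p)}\varphi_{N_t}(x_t)$ has drift $\tO(p^{-2})$ before $\zeta$. Since $\E\zeta=\tO(p)$, optional stopping gives
\[
\E\bigl[e^{\ii\theta\zeta/(4p)}\varphi_{N_\zeta}(x_\zeta)\bigr]=\varphi_{N_0}(x_0)+o(1).
\]
With probability $1-o(1)$ we have $x_\zeta\le1/L$, and then $|\varphi_{N_\zeta}(x_\zeta)-1|\le|\theta|/L$. So $\E e^{\ii\theta\zeta/(4p)}=\E e^{\ii\theta x_0U_{N_0}}+o(1)$.

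By \eqref{eq:init}, $x_0=N_0(1+O(1/p))$, where $N_0\to\infty$ and $\log N_0=O(L)$. Hence $x_0U_{N_0}-\log x_0$ converges to the Gumbel law. By L\'evy's continuity theorem, so does $\zeta/(4p)-\log x_0$.

Finally, $a_i\ge w_i/4$ whenever $\kappa\ge2$. So every round before $\tau_c$ has at least $\frac14$ merges in expectation, and $\E[\tau_c-\zeta\mid\cF_\zeta]\le4\kappa_\zeta$. Thus $(\tau_c-\zeta)/p\to0$ in probability.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:good}: A potential for the heavy clusters}

We need a version of the bound $r\ge0$ in \eqref{eq:recip} that holds without concentration.

\begin{claim}\label{clm:recip}
Let $\kappa\ge4$, let $\phi\in[0,1]^\kappa$ be $\cF_t$-measurable, and suppose that $\Sigma=\sum_i\phi_i>0$. Then
\[
\E_t\Bigl[\frac1{\Sigma-M_\phi}\Bigr]-\frac1\Sigma\le\frac{\sum_ia_i\phi_i}{(\kappa-1)\Sigma}+\frac{8\Sigma}{\kappa^2}\le\frac1{2(\kappa-1)}+\frac{8\Sigma}{\kappa^2}.
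\]
\end{claim}

\begin{proof}
Merges are disjoint and $\phi_i\phi_j\le\frac12(\phi_i+\phi_j)$, so $M_\phi\le\Sigma/2$. Hence
\[
\frac1{\Sigma-M_\phi}-\frac1\Sigma=\sum_{i\leftarrow j}\frac{\phi_i\phi_j}{\Sigma(\Sigma-M_\phi)}
\le\sum_{i\leftarrow j}\frac{\phi_i\phi_j}{\Sigma(\Sigma-\phi_i\phi_j)}+\frac4{\Sigma^3}\sum_{i\leftarrow j}\phi_i\phi_j(M_\phi-\phi_i\phi_j).
\]
Take expectations using Claim~\ref{clm:round}. For the first sum, use $\sum_{j\ne i}\phi_j/(\Sigma-\phi_i\phi_j)\le1$. The second sum runs over ordered pairs of distinct merges, so its mean is at most $8\kappa^{-2}(\Sigma^2/2)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $\tilde w_i\le w_i$ be the part of the mass of cluster $i$ that comes from heavy initial clusters. Define $m_t=(\kappa_t-1)/2$ and
\[
\Psi_t(\lambda)=\sum_i(1-e^{-\lambda\tilde w_i}),\qquad J_t(\lambda)=\frac1{\Psi_t(\lambda)}-\frac1{N_t},\qquad V_t=\int_1^{m_t}J_t(\lambda)\,d\lambda .
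\]
The function $J_t$ is nonnegative and decreasing. Also $\Psi_t$ satisfies \eqref{eq:drop} with $\tilde w_i$ in place of $w_i$. Put $\nu_t=(N_t-1)/(\kappa_t-1)$, and let $\zeta$ be the first time at which
\begin{equation}\label{eq:stop}
\kappa_t\le p/L\qquad\text{or}\qquad\kappa_t/N_t\ge pL\qquad\text{or}\qquad\nu_t\ge L/p\qquad\text{or}\qquad V_t\ge L^4 .
\end{equation}
For large $p$ we have $\kappa_t\ge p/(2L)\ge4$ up to time $\zeta$, so all of these quantities are defined and nonnegative.

\emph{Initial values.} By \eqref{eq:init}, $\kappa_0/N_0=O(p)$ and $\nu_0=O(1/p)$. For $z\le1$ we have $H_0(z)\ge z/p$, so
\[
\Psi_0(k_0z)/k_0\ge H_0(z)-O(z/p^2)\ge H_0(z)(1-O(1/p)).
\]
Hence $k_0J_0(k_0z)\le(p+50/z)(1+O(1/p))-p+O(1)=O(1/z)$, and $V_0=O(\log k_0)=O(L)$.

\emph{Estimates before $\zeta$.} Let $t<\zeta$. The first two assertions of \eqref{eq:good} follow from \eqref{eq:stop}, since $N/\kappa\le\nu_t+1/\kappa$. Write $m=m_t$ and $\xi=1-\Psi_t(m)/N$. Then
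\[
0\le\xi\le NJ_t(m)\le\frac{NV_t}{m-1}=O(L^5/p).
\]
Since $1-e^{-mw_i}\le2a_i\le\kappa w_i/2$, we also have, using \eqref{eq:init},
\begin{equation}\label{eq:AA}
2A'\ge\Psi_t(m)=(1-\xi)N,\qquad0\le A-A'=O(\kappa/p^2)=O(NL/p).
\end{equation}
This proves \eqref{eq:good}. It follows that $\E_t\log(\kappa_{t+1}/\kappa_t)\le-A/\kappa\le-1/(3pL)$, whence $\E\zeta\le3pL\log\kappa_0=O(pL^2)$.

\emph{Drifts.} Let $t<\zeta$. Claim~\ref{clm:recip}, applied to the indicator of the heavy clusters, gives
\begin{equation}\label{eq:d1}
\E_t\frac{\kappa_{t+1}}{N_{t+1}}-\frac\kappa N\le\kappa\,\E_t\Bigl[\frac1{N_{t+1}}-\frac1N\Bigr]-\frac AN\le\frac{\kappa A'}{(\kappa-1)N}+\frac{8N}\kappa-\frac AN\le\frac{CL}p .
\end{equation}
Next, $\nu_{t+1}-\nu_t=(\nu_tM-M')/(\kappa-1-M)$. So by \eqref{eq:mom} and \eqref{eq:AA},
\begin{equation}\label{eq:d2}
\E_t[\nu_{t+1}-\nu_t]\le\frac{\nu_t(A-A')}{\kappa-1}+\frac{C\nu_t\E_tM^2}{\kappa^2}=O(L^3/p^3).
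\end{equation}

We turn to $V_t$. If $N\ge2$ then $1/N_{t+1}-1/N\ge M'/(N(N-1))$. Claim~\ref{clm:recip}, \eqref{eq:mom} and \eqref{eq:AA} then give, for every $\lambda>0$,
\[
\E_t[J_{t+1}(\lambda)-J_t(\lambda)]\le\frac1{2(\kappa-1)}+\frac{8N}{\kappa^2}-\frac{A'}{N(\kappa-1)}\le\frac\xi{4m}+\frac{8N}{\kappa^2}.
\]
If $N=1$ then $J_{t+1}=J_t$, and the last bound still holds. This possible growth is offset by the shrinking of the range of integration. Indeed $m_{t+1}=m-M/2$ and $J_{t+1}$ is decreasing, so
\[
V_{t+1}\le\int_1^mJ_{t+1}(\lambda)\,d\lambda-\frac M2J_{t+1}(m).
\]
Since $\Psi_{t+1}\le\Psi_t$, we have $J_{t+1}(m)\ge J_t(m)-2M'/N^2$. Moreover, \eqref{eq:AA} gives $\frac12AJ_t(m)\ge\frac14\Psi_t(m)J_t(m)=\xi/4$. Altogether,
\begin{equation}\label{eq:d3}
\E_t[V_{t+1}-V_t]\le\frac\xi4+\frac{4N}\kappa-\frac\xi4+\frac{\E_t[MM']}{N^2}=O(L/p).
\end{equation}

\emph{Conclusion.} Summing \eqref{eq:d1}--\eqref{eq:d3} up to time $\zeta$, we obtain
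\[
\E[\kappa_\zeta/N_\zeta]=O(p),\qquad\E\nu_\zeta=O(1/p),\qquad\E V_\zeta=O(L^3).
\]
By Markov's inequality, each of the last three conditions in \eqref{eq:stop} holds at time $\zeta$ with probability $O(1/L)$. If none of them does, then $\kappa_\zeta\le p/L$.
\end{proof}

\section{Limit law for the uniform process}\label{sec:final}

Along the exact orbit $u_t^*\to\infty$, because $p_t^*\le(t+10)/4$. So Proposition~\ref{prop:asym} shows that $I_t^*$ converges to a constant $c_2$. Put
\[
\Pi(u)=cu-\tfrac18\log^2u+c_1\log u+c_2 .
\]
To convert $u_t$ into time, we multiply \eqref{eq:du} by $4p_t$:
\begin{equation}\label{eq:time}
1=(u_{t+1}-u_t)\bigl(4p_t-\tfrac12+O(1/p_t)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:schramm}]
We have $p_t^*\sim cu_t^*$, so summing \eqref{eq:time} gives $t\sim2c(u_t^*)^2$. Therefore $1-g_t(\frac12)=1/(2p_t^*)\sim(2ct)^{-1/2}$.
\end{proof}

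\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell$ and $T$ be as in Proposition~\ref{prop:track}. W.h.p.\ $(H_t)_{t\le T}$ is an approximate orbit that satisfies \eqref{eq:close}, and $u_T=\ell-\log\kappa_T+o(1)$. We work on this event, where Proposition~\ref{prop:asym} applies. The $o(\cdot)$ terms below are meant in probability.

Summing \eqref{eq:time} gives $T=O(\ell^2)$. So $T$ is the first time with $\kappa_T\le\ell^{120}$. Hence $\ell^{120}/2<\kappa_T\le\ell^{120}$ and $u_T=\ell-O(\log\ell)$.

For each fixed $s\ge t_0$, Proposition~\ref{prop:track} gives $I_s\to I_s^*$ and $u_s\to u_s^*$ in probability. By Proposition~\ref{prop:asym},
\[
\max_{s\le t\le T}|p_t-\Pi(u_t)|=\max_{s\le t\le T}|I_t-c_2|\le C(u_s^*)^{-1/4}+o(1).
\]
Since $s$ may be arbitrarily large, this and \eqref{eq:time} yield
\begin{equation}\label{eq:Tvalue}
p_T=\Pi(u_T)+o(1),\qquad T=\int_1^{u_T}\bigl(4\Pi(u)-\tfrac12\bigr)\,du+o(\ell).
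\end{equation}
The passage from the sum to the integral costs $O(\log\ell)$, since $u_{t+1}-u_t=O(1/u_t)$.

In particular $p_T=c\ell+O(\log^2\ell)$. So $p_T^2\le\kappa_T\le p_T^{121}$ for large $n$, and the configuration at time $T$ satisfies the hypotheses of Proposition~\ref{prop:end}. That proposition holds along every admissible sequence, and hence uniformly over such configurations. By the strong Markov property,
\[
\tau_c=T+4p_T\log\kappa_T-4p_T\log(2p_T)+4p_TG_n,
\]
where $G_n$ converges in distribution to the Gumbel law. By \eqref{eq:Tvalue},
\[
4p_T\log\kappa_T=4p_T(\ell-u_T)+o(\ell)=\int_{u_T}^\ell\bigl(4\Pi(u)-\tfrac12\bigr)\,du+o(\ell).
\]
Therefore
\[
\tau_c=\int_1^\ell\bigl(4\Pi(u)-\tfrac12\bigr)\,du-4c\ell\log(2c\ell)+4c\ell G_n+o(\ell).
\]
Evaluating the integral gives $\tau_c=t_n+4c\ell G_n+o(\ell)$, with
\[
b_1=1+4c_1-4c,\qquad b_2=4c_2-4c_1-\tfrac32-4c\log(2c).\qedhere
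\]
\end{proof}

\end{document}
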